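\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kcut}{$k$\textsc{-Cut}\xspace}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\pa}{\mathrm{par}}

\title{{\bf A Simpler Exact Algorithm for $k$-Cut}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \kcut problem asks for the cheapest set of edges whose deletion
leaves a weighted graph with $k$ or more components. Gupta, Lee and Li
showed that for weights in $[W]$ it can be solved deterministically in
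time $k^{O(k)}n^{(2\omega/3+\e)k+O(1)}W$, where $\omega$ is the exponent
of matrix multiplication.

We give a short proof of this theorem, for all $k$ and $W$. We replace
partitions by integer vector labelings of full rank, which turns the
choice of the tree edges to cut into the minimization of a quadratic form
over distinct vertices. The only outside result used is the standard
algorithm for minimum-weight triangle. The same argument gives the
randomized bound of Gupta, Lee and Li.
\end{abstract}

\section{Introduction}

An instance of \kcut consists of an $n$-vertex graph with edge weights
and an integer $k$. The goal is to split the vertices into $k$ nonempty
parts so that the edges between parts have the least possible weight.
Goldschmidt and Hochbaum~\cite{GH94} showed that this takes polynomial
time for each fixed $k$. Karger and Stein~\cite{KS96} brought the runtime
down to $\tO(n^{2k-2})$ using randomization, and Thorup~\cite{Tho08}
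obtained $\tO(n^{2k})$ deterministically.

Gupta, Lee and Li~\cite{GLL18} were the first to reduce the leading
constant $2$ in the exponent, for bounded integer weights. Their proof
starts from Thorup's tree packing theorem, restructures the tree, and
decomposes it into three balanced forests. Later algorithms are faster
for fixed $k$, but they need an extremal theorem on the number of light
cuts and have a worse dependence on $k$ (see \S\ref{sec:related}). How
much of this is needed to beat brute force?

We show that a little linear algebra is enough.

\begin{theorem}[Deterministic Algorithm]\label{thm:det}
For every fixed $\e>0$, \kcut with edge weights in $[W]$ can be solved
deterministically in time
\[
 k^{O(k)}\,n^{(\omega+\e)\lfloor 2k/3\rfloor+6}\,W
 \;\le\; k^{O(k)}\,n^{(2\omega/3+\e)k+O(1)}\,W .
\]
\end{theorem}

The right-hand side is the main bound of~\cite[Theorem~1.2]{GLL18}. In
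our proof the $\e$ comes only from $\omega$ being an infimum. That paper
also gives a randomized algorithm for small $k$, with a separate proof
\cite[Theorem~1.1]{GLL18}. We get its bound by sampling from the
algorithm of Theorem~\ref{thm:det}.

\begin{theorem}[Randomized Algorithm]\label{thm:rand}
\kcut with edge weights in $[W]$ can be solved with probability
$1-1/\poly(n)$ in time $\tO(k^{O(k)}n^{\rho_k}W)$, where
$\rho_k:=k+\lfloor (k-2)/3\rfloor\,\omega+1+((k-2)\bmod 3)$.
\end{theorem}

We do not treat the approximation algorithms of~\cite{GLL18}.

\subsection{Our Techniques}

Suppose we have a rooted tree or forest in which the optimal solution
cuts at most $2k-2$ edges. We would like to choose these edges in three
independent groups, and combine the groups by finding a minimum-weight
triangle. The obstacle is that cut edges can be nested, so the component
below one of them depends on all the others. Gupta, Lee and Li confine
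each group to its own region of the tree. For this they reduce degrees by
adding Steiner vertices, prove a balanced separator lemma, guess
$O(\log k)$ separator edges, and track which labeled components contain
only Steiner vertices. We need none of these steps.

\paragraph{Adding vectors instead of cutting edges.}
Label the vertices of the $i$th part by the unit vector
$\chi_i\in\mathbb{Z}^k$. Cutting a tree edge with part $s$ above it and
part $t$ below it amounts to adding $\chi_t-\chi_s$ to the entire subtree
below. These additions commute, and the cut value is a quadratic form in
the labeling. So the cut edges interact only in pairs, however they are
nested, and they can be grouped arbitrarily.

\paragraph{Allowing inconsistent choices.}
Adding such vectors at arbitrary places can create labels like
$2\chi_2-\chi_1$. We make no attempt to prevent this. If the vectors we
add span $\mathbb{R}^k$, then so do the labels, and hence there are at
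least $k$ different labels. Moreover, the quadratic form can only
overestimate the cost of separating them. Thus every choice yields a
feasible solution, and the best choice yields an optimal one.

\subsection{Related Work}\label{sec:related}

Gupta, Harris, Lee and Li~\cite{GHLL22} showed that random contraction
solves \kcut in time $n^k(\log n)^{O(k^2)}$. Li and Vaughn~\cite{LV26}
gave a deterministic algorithm with runtime $k^{O(k^2)}n^{k+O(1)}$, and
Vaughn~\cite{Vau26} improved the exponent of $n$ to $k-1$. These
algorithms allow large weights and are faster than ours for fixed $k$.
The algorithm of~\cite{LV26} combines an approximate LP tree packing, a
perturbation of the weights, and the theorem of~\cite{GHLL22} that only
$k^{O(k)}n$ two-sided cuts are lighter than the average boundary of an
optimal part. Its bound does not imply Theorem~\ref{thm:det} once
$k\log k$ is much larger than $\log n$.

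\paragraph{Cuts and triangles.}
The three-way split is due to Ne\v{s}et\v{r}il and Poljak~\cite{NP85},
and its use for \kcut is due to~\cite{GLL18}. That paper also notes that
\emph{incomparable} tree edges interact only in pairs.
Daga~\cite{Dag25} showed, by inclusion--exclusion and a case analysis,
that the weight of any two-sided cut is determined by pairwise data on
the tree edges it cuts. Expressing a partition's cost by the Laplacian
quadratic form is classical; see, e.g.,~\cite{RW95}. The step that we
have not seen before is the full-rank relaxation in
Lemma~\ref{lem:relax}.

\paragraph{Tree packings.}
Our Lemma~\ref{lem:pack} is a variant of Thorup's theorem~\cite{Tho08},
which Chekuri, Quanrud and Xu~\cite{CQX20} simplified and sharpened. We
prove it to keep the paper self-contained, and its ingredients are known.
Packings of forests appear in the work of Quanrud~\cite{Qua22}. Cong, Xu
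and Zhao~\cite{CXZ26} pack bases of a truncated matroid using the density
bound behind random contraction~\cite{KS96}, as we do. Our update rule is
the max-weight queueing rule of Tassiulas and Ephremides~\cite{TE92},
a relative of Blackwell's approachability algorithm~\cite{Bla56}. Harb,
Quanrud and Chekuri~\cite{HQC23} analyze greedy tree packing with a
quadratic potential.

\subsection{Preliminaries}

Let $2\le k\le n$. We give non-edges weight $0$, so that the edge set is
$E=\binom V2$, of size $m=\binom n2$, and $w_e\in\{0,\dots,W\}$. For a
vector $c\in\mathbb{R}^E$ and $A\subseteq E$, write
$c(A):=\sum_{e\in A}c_e$. The indicator function of a set $A$ is $\one_A$.
The notation $\tO$ hides factors $\polylog(nW)$.

A \emph{$k$-cut} is a set of edges whose deletion leaves at least $k$
components. Merging parts never increases the cost, so we may fix an
optimal partition $S_1^*,\dots,S_k^*$ into exactly $k$ nonempty parts.
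Let $\OPT$ be the set of edges between its parts, and let
$\lambda:=w(\OPT)$. We assume $\lambda\ge1$, since otherwise the
components formed by the positive-weight edges already give a solution.

In a rooted forest $F$, the parent of a non-root vertex $v$ is $\pa(v)$,
and $F_v$ is the set of descendants of $v$, including $v$ itself.

We use fast matrix multiplication in the following standard form.

\begin{theorem}[Minimum-Weight Triangle \cite{Yuv76,AGM97,Zwi02}]
\label{thm:triangle}
Fix $\e>0$. Given a tripartite graph with at most $N$ nodes per part and
integer edge weights in $[-M,M]$, one can deterministically find a
minimum-weight triangle, or report that there is no triangle, in time
$O(MN^{\omega+\e})$.
\end{theorem}

The cited papers compute a min-plus matrix product in time
$MN^{\omega+\e/2}\polylog(MN)$. One such product identifies an edge of a
best triangle, and a scan finds its third node. The logarithmic factor is
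$O(N^{\e/2})$ if $M\le N^6$. If $M>N^6$, then trying all triangles takes
time $N^3\polylog(M)=O(M)$.

\section{A Simple Deterministic Algorithm}\label{sec:det}

In this section we prove Theorem~\ref{thm:det}. We first find a forest
that has few edges in $\OPT$ (\S\ref{sec:pack}). We then use the forest to
write \kcut as a quadratic problem (\S\ref{sec:relax}), and solve that
problem by finding a triangle (\S\ref{sec:mm}).

\subsection{A Small Collection of Forests}\label{sec:pack}

\begin{lemma}[Forest Packing]\label{lem:pack}
In time $\tO(n^6)$ we can deterministically list $R:=4m^2$ spanning
forests of $(V,E)$, each with $k-1$ components, such that the average of
$|F\cap\OPT|$ over the forests $F$ in the list is at most $2k-3/2$. In
particular, one of them has $|F\cap\OPT|\le 2k-2$.
\end{lemma}

\begin{proof}
Given an integer guess $\mu\ge1$ for $\lambda$, set
$c_e:=(2k-2)w_e/\mu$. Start with $q:=0\in\mathbb{R}^E$, and repeat the
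following $R$ times.
\begin{itemize}
\item Run Kruskal's algorithm with edge lengths $q$ until $k-1$
  components remain, and add the resulting forest $F$ to the list.
\item For each $e\in E$, replace $q_e$ by
  $q'_e:=\max\{0,\;q_e+\one_F(e)-c_e\}$.
\end{itemize}
Call $\mu$ \emph{good} if $q(E)\le R/2$ at the end.

\begin{claim}\label{clm:good}
Every $\mu\le\lambda$ is good.
\end{claim}

\begin{proof}
Consider one round and a threshold $\theta\ge0$. Let
$L:=\{e:q_e>\theta\}$, and let $p$ be the number of components of
$(V,E\setminus L)$. We show that $|F\cap L|\le c(L)$. If $p<k$, then
$F\cap L$ is empty. Otherwise $|F\cap L|=p-k+1$. The boundaries of the
$p$ components have total weight at most $2w(L)$, and the $k-1$ lightest
of these boundaries together form a $k$-cut. Hence
$\mu\le\lambda\le (k-1)\cdot 2w(L)/p$, which says that $p\le c(L)$.
Integrating $|F\cap L|\le c(L)$ over $\theta$ gives
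\begin{equation}\label{eq:drift}
 q(F)\le\sum_{e\in E}q_ec_e .
\end{equation}
Next, every edge satisfies
\[
 (q_e')^2\le q_e^2+2q_e\big(\one_F(e)-c_e\big)+1 .
\]
Indeed, if $c_e\ge1$ then $q_e$ always stays $0$, and if $c_e<1$ then
$|\one_F(e)-c_e|\le1$. Summing over $e$ and using~\eqref{eq:drift}, we see
that $\|q\|_2^2$ grows by at most $m$ per round. So at the end
$q(E)\le\sqrt m\,\|q\|_2\le m\sqrt R=R/2$.
\end{proof}

Since $1$ is good, binary search finds a good $\mu\le w(E)$ such that
either $\mu+1$ is not good or $\mu=w(E)$. In both cases $\mu\ge\lambda$.
Output the list for this $\mu$. By the update rule, each edge $e$ lies in
at most $Rc_e+q_e$ of its forests, where $q$ is the final vector. The
average of $|F\cap\OPT|$ is therefore at most
\[
 c(\OPT)+q(E)/R\;\le\;(2k-2)\lambda/\mu+1/2\;\le\;2k-3/2 .
\]
We try $O(\log(nW))$ guesses, with $O(n^4)$ rounds each. A round takes
time $\tO(n^2)$, because $\mu q$ is an integer vector with entries at most
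$R\mu$.
\end{proof}

\subsection{From Cuts to Vectors}\label{sec:relax}

Let $\chi_1,\dots,\chi_k$ be the standard basis of $\mathbb{R}^k$. The
\emph{energy} of a labeling $f:V\to\mathbb{Z}^k$ is the quadratic form
\[
 Q(f):=\sum_{uv\in E}w_{uv}\,\|f(u)-f(v)\|_2^2 .
\]
Fix a forest $F$ from Lemma~\ref{lem:pack}, and root its components at
arbitrary vertices $r_1,\dots,r_{k-1}$.

\begin{definition}[Patterns and Placements]
A \emph{pattern} is a sequence of vectors
$(b_1,\dots,b_{k-1};\,a_1,\dots,a_\ell)$ that spans $\mathbb{R}^k$, where
$\ell\le2k-2$, each $b_i$ is a standard basis vector, and each $a_j$ is a
difference of two standard basis vectors. A \emph{placement} of the
pattern is a sequence $x=(x_1,\dots,x_\ell)$ of distinct non-root
vertices. It defines the labeling
\begin{equation}\label{eq:label}
 f_x:=\sum_{i=1}^{k-1}b_i\,\one_{F_{r_i}}+\sum_{j=1}^{\ell}a_j\,\one_{F_{x_j}} .
\end{equation}
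\end{definition}

There are at most $(2k-1)\,k^{k-1}\,k^{2(2k-2)}\le k^{5k}$ patterns. Note
that a placement is subject to no condition other than distinctness.

\begin{lemma}[Exact Relaxation]\label{lem:relax}\leavevmode
\begin{enumerate}
\item[(a)] For every placement $x$ of every pattern, the edges $uv$ with
  $f_x(u)\ne f_x(v)$ form a $k$-cut of weight at most $Q(f_x)/2$.
\item[(b)] If $|F\cap\OPT|\le2k-2$, then some placement $x$ of some
  pattern has $Q(f_x)=2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the $x_j$ are distinct non-roots, we have $f_x(r_i)=b_i$ and
$f_x(x_j)-f_x(\pa(x_j))=a_j$. So the values of $f_x$ span
$\mathbb{R}^k$, and there are at least $k$ of them. This shows that the
edges form a $k$-cut. Each value is one $b_i$ plus some of the $a_j$, so
its coordinates sum to $1$. Two different values thus differ by a nonzero
integer vector whose coordinates sum to $0$. Such a vector has squared
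norm at least $2$, so each cut edge $uv$ contributes at least $2w_{uv}$
to $Q(f_x)$.

(b) Let $f^*(v):=\chi_i$ for $v\in S_i^*$, so that $Q(f^*)=2\lambda$. Let
$x_1,\dots,x_\ell$ be the child endpoints of the edges in $F\cap\OPT$.
Set $b_i:=f^*(r_i)$ and $a_j:=f^*(x_j)-f^*(\pa(x_j))$. Telescoping along
the path from each vertex to its root gives $f_x=f^*$. In particular,
each of $\chi_1,\dots,\chi_k$ is a sum of some of the $b_i$ and $a_j$, so
these vectors span $\mathbb{R}^k$ and form a pattern.
\end{proof}

\subsection{Finding the Best Placement}\label{sec:mm}

\begin{lemma}\label{lem:place}
Fix $\e>0$. Given $F$ and a pattern, we can find a placement $x$
minimizing $Q(f_x)$, if the pattern has a placement, in time
$O(k^2n^{(\omega+\e)\lfloor2k/3\rfloor+2}\,W)$.
\end{lemma}

\begin{proof}
Split $[\ell]$ into three blocks $J_1,J_2,J_3$ whose sizes differ by at
most one. Each has size at most $\lceil(2k-2)/3\rceil=\lfloor2k/3\rfloor$.
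We build a tripartite graph $H$. The nodes of its $i$th part are the
tuples $y=(y_j)_{j\in J_i}$ of distinct non-root vertices; an empty block
gives a single node. Nodes in different parts are adjacent if they share
no vertex. The triangles of $H$ are then exactly the placements.

For a node $y$ in part $i$, let $g_y:=\sum_{j\in J_i}a_j\one_{F_{y_j}}$.
When $i=1$, also add the first sum in~\eqref{eq:label} to $g_y$. The
triangle $y,y',y''$ of a placement $x$ then has
$f_x=g_y+g_{y'}+g_{y''}$. Give the edge between a node $y$ in part $i$ and
a node $z$ in part $i+1$ (indices modulo $3$) the weight
$Q(g_y+g_z)-Q(g_z)$. Every quadratic form satisfies
\[
 Q(g+g'+g'')=Q(g+g')+Q(g'+g'')+Q(g''+g)-Q(g)-Q(g')-Q(g''),
\]
so the triangle of $x$ has weight exactly $Q(f_x)$.

Each part has at most $N:=n^{\lfloor2k/3\rfloor}$ nodes. Two values of
$g_y+g_z$, or of $g_z$, are at distance at most $\sqrt2\,(\ell+1)$. Hence
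the edge weights are integers of absolute value at most
$2(\ell+1)^2mW\le M:=4k^2n^2W$. Computing them from the definition takes
time $\tO(kn^2N^2)$, which is $O(MN^{\omega+\e})$ because $N\ge n$. Now
apply Theorem~\ref{thm:triangle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Run Lemma~\ref{lem:place} for each of the $O(n^4)$ forests from
Lemma~\ref{lem:pack} and each of the at most $k^{5k}$ patterns. Let $f$ be
a labeling of least energy among those found, and output the edges $uv$
with $f(u)\ne f(v)$. Lemmas~\ref{lem:pack} and~\ref{lem:relax}(b) give
$Q(f)\le2\lambda$, so by Lemma~\ref{lem:relax}(a) the output is a $k$-cut
of weight at most $\lambda$. The total time is
$k^{O(k)}n^{(\omega+\e)\lfloor2k/3\rfloor+6}\,W$.
\end{proof}

Theorem~\ref{thm:rand} needs only sampling and a comparison of exponents,
which we give in Appendix~\ref{sec:rand}.

\appendix

\section{The Randomized Runtime}\label{sec:rand}

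\begin{proof}[Proof of Theorem~\ref{thm:rand}]
For $k=2,\dots,6$, the exponent $\rho_k$ equals
$3,\,5,\,7,\,6+\omega,\,8+\omega$, respectively. Each of these is at least
$2k-2$, so the $\tO(n^{2k-2})$-time algorithm of Karger and
Stein~\cite{KS96} already meets the bound. Assume now that $k\ge7$. Then
the time for Lemma~\ref{lem:pack} is within the bound. We make two changes
to the algorithm of \S\ref{sec:det}; both have counterparts
in~\cite{GLL18}.

First, we process only $O(k\log n)$ forests, drawn uniformly from the
list. By Markov's inequality, each has $|F\cap\OPT|\le2k-2$ with
probability at least $1-\frac{2k-3/2}{2k-1}=\frac1{4k-2}$. So one of them
has this property with probability $1-1/\poly(n)$.

Second, write $\ell=3\beta+r$ with $r\in\{0,1,2\}$ in
Lemma~\ref{lem:place}. Exactly $r$ blocks have size $\beta+1$, and in each
of them we guess one vertex by brute force. This leaves at most $n^r$
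triangle problems with at most $n^\beta$ nodes per part. With
$\omega':=\omega+0.01$, a pattern now costs
$\tO(k^2n^{\omega'\beta+r+2}\,W)$. Since $\ell\le2k-2$, $r\le2$ and
$\omega'<3$,
\[
 \omega'\beta+r+2=\frac{\omega'\ell}{3}+r\Big(1-\frac{\omega'}{3}\Big)+2
 \;\le\;\frac{\omega'(2k-4)}{3}+4 .
\]
On the other hand, $\rho_k\ge k+1+\omega(k-2)/3$. Using
$\omega<2.38$~\cite{LG14}, we conclude that
\[
 \rho_k-(\omega'\beta+r+2)\;\ge\;(k-2)\Big(1-\frac{\omega+0.02}{3}\Big)-1
 \;\ge\;\frac{k-2}{5}-1\;\ge\;0 .
\]
Summing over the sampled forests and the $k^{O(k)}$ patterns gives the
claimed runtime.
\end{proof}

\end{document}
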